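# Dimension-free approximation and parametrization of Reifenberg-flat sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. David proved that a subset of $\mathbb R^n$ that is $\varepsilon$-close to $d$-planes at one scale is close to a smooth surface. We show that the threshold for $\varepsilon$, the distance constant and the slope constant can all be taken absolute. The $k$-th derivatives of the surface are bounded by $C_k\varepsilon d^{(k-1)/2}$, and this order is optimal for every $k$ when $n\ge 2d$. For all $n$ and $d$, the optimal curvature constant has order $\sqrt{\min(d,n-d)}$. We also prove Reifenberg's parametrization theorem with absolute constants. It holds in every Hilbert space, even for planes of infinite dimension and codimension.

## 1. Introduction

Let $H$ be a real Hilbert space. A nonempty set $E\subset H$ is **$(\varepsilon,r)$-flat** if every $z\in E$ lies on a closed affine subspace $P_z=z+V_z$ such that
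$$\operatorname{dist}(y,P_z)\le\varepsilon r\ \ \text{for } y\in E\cap B(z,r),\qquad \operatorname{dist}(y,E)\le\varepsilon r\ \ \text{for } y\in P_z\cap B(z,r).$$
Let $\pi_z$ and $\pi_z^\perp$ be the orthogonal projections onto $V_z$ and $V_z^\perp$. For $f:V_z\to V_z^\perp$, put $\Gamma_z(f)=\{z+x+f(x):x\in V_z\}$. Balls are open, $d_H$ is the Hausdorff distance, and derivatives carry the multilinear operator norm. We normalize the top scale to $r=1$.

### Known results

**Theorem D** (David [D, Theorem 1.10]). *For $0<d<n$ there are constants $\varepsilon_D,C_0,\Lambda_1,\Lambda_2,\dots$, depending on $n$ and $d$, with the following property. If a closed set $E\subset\mathbb R^n$ is $(\varepsilon,1)$-flat with $d$-planes and $0<\varepsilon<\varepsilon_D$, there is a smooth surface $\Sigma$ with $d_H(\Sigma,E)\le C_0\varepsilon$. In each ball $B(y,10^{-2})$, $y\in\Sigma$, it coincides with the graph of a map $F_y$, defined on a $d$-plane through $y$, with $\|D^kF_y\|\le\Lambda_k\varepsilon$ for all $k\geq1$.*

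(David bounds the sum of the two distances in the definition of flatness. This changes $\varepsilon$ by a factor of at most 2.)

The strongest version I know is due to Fefferman, Ivanov, Kurylev, Lassas and Narayanan [FIKLN, Theorem 2]. For $d$-planes in a separable Hilbert space and $\varepsilon<\sigma(d)$, they obtain a smooth manifold within $5\varepsilon$ of $E$ (in their normalization), with second fundamental form at most $C(d)\varepsilon$ and reach at least $1/3$. This removes the dependence on $n$ but not on $d$. They note that several constants in their paper are exponential in $d$. In a related statistical problem, polynomial losses in $d$ are obtained in [FILN].

For sets that are flat at all small scales, the parametrization theorems of Reifenberg [R], Toro [T] and David–Toro [DT] were extended to Hilbert space by Edelen–Naber–Valtorta [ENV, Proposition 2.9] and Hyde [Hy, §3]. There too $d$ is finite, and the threshold and constants depend on $d$.

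### New results

Throughout, $C$ and $\varepsilon_*$ denote positive **absolute** constants. Constants such as $C_k$, $c_k$ ($k\ge1$) and $C_q$ depend only on their subscripts.

**Theorem 1.** *Let $E\subset H$ be $(\varepsilon,1)$-flat, with $0<\varepsilon\le\varepsilon_*$.*

*(a) There are a closed set $\Sigma$ with $d_H(\Sigma,E)\le C\varepsilon$ and maps $F_z:V_z\to V_z^\perp$, $z\in E$, such that*
$$\Sigma\cap B(z,\tfrac23)=\Gamma_z(F_z)\cap B(z,\tfrac23),\qquad \sup|F_z|+\operatorname{Lip}F_z\le C\varepsilon .$$

*(b) If the planes have finite dimension $d\ge1$, one can also require that each $F_z$ is $C^\infty$ and*
$$\|D^kF_z\|\le C_k\,\varepsilon\, d^{(k-1)/2}\qquad\text{for all }k\ge1 .$$

So Theorem D holds with absolute $\varepsilon_D$, $C_0$ and $\Lambda_1$, and with $\Lambda_k=C_kd^{(k-1)/2}$. The remaining dependence on $d$ is necessary.

**Theorem 2.** *Let $0<d<n$ and $m=\min(d,n-d)$.*

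*(a) Any constants for which Theorem D holds satisfy $\Lambda_k\ge c_k(\sqrt m/C_0)^{k-1}$ for all $k\ge2$, however small $\varepsilon_D$ is.*

*(b) Theorem D holds with absolute $C_0$ and $\Lambda_1$ and with $\Lambda_2=C\sqrt m$. Here, if $m<d$, we allow $\varepsilon_D$ to depend on $n$.*

**Theorem 3.** *Let $E\subset H$ be closed and $(\varepsilon_j,10^{-j})$-flat for every $j\ge0$, where $0<\varepsilon_j\le\varepsilon\le\varepsilon_*$. Let $\Sigma$ be given by Theorem 1, applied with $\varepsilon_0$. There is a homeomorphism $g:H\to H$ with $g(\Sigma)=E$ and $|g-\mathrm{id}|\le C\varepsilon$, equal to the identity where $\operatorname{dist}(\cdot,E)\ge 1/10$, such that*
$$\tfrac12|p-p'|^{1+C\varepsilon}\le|g(p)-g(p')|\le2|p-p'|^{1-C\varepsilon}\qquad\text{for }|p-p'|\le1 .$$
*For $p,p'\in\Sigma$, the exponents improve to $1\pm C\varepsilon^2$. If $\sum\varepsilon_j^2<\infty$, then $g|_\Sigma$ is bi-Lipschitz with constant $2\exp(C\sum\varepsilon_j^2)$.*

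This is a dimension-free form of [D, Corollary 1.11]. It shows that $E$ is a topological manifold even when the planes are infinite-dimensional.

We do not compute the absolute constants, so we do not claim the numerical value 5 of [FIKLN]. We also leave open the optimal $\Lambda_k$ for $k\ge3$ when $n-d$ is much smaller than $d$.

### Method

The usual constructions lose dimensional factors through coverings and partitions of unity. We use neither. In §2 we glue local quadratic polynomials by solving an obstacle problem. This draws on the regularization ideas of Lasry–Lions [LL] and Ilmanen [I], and on the classical comparison of an envelope with its averaged translates (cf. [BT]).

Gluing the functions $\frac12\operatorname{dist}(\cdot,P_z)^2$ gives an approximate projection (§3). Its attractor is a Lipschitz surface (§4), by an argument in the spirit of invariant manifold theory [HPS]. In §5 we smooth this surface by a continuous form of moving least squares (cf. [SL]), which we estimate using Gaussian inequalities.

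Two standard facts are used repeatedly.

**(K)** (Kirszbraun.) A Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same Lipschitz constant. Composing with the projection onto a ball preserves the sup norm as well.

**(G)** Let $V$ be a closed subspace with orthogonal projection $\pi$. Let $e:\{x\in V:|x|\le s\}\to H$ be $\lambda$-Lipschitz with $|e|\le\lambda s$, where $\lambda\le1/10$. Then $\{x+e(x)\}$ is the graph of a $2\lambda$-Lipschitz map into $V^\perp$, bounded by $\lambda s$, whose domain contains $\{x\in V:|x|\le 9s/10\}$. To see this, invert $\mathrm{id}+\pi e$ by the contraction principle.

## 2. A gluing lemma

**Lemma 2.1.** *Let $Z\subset H$ and $\delta>0$. For each $z\in Z$, let $\|\cdot\|_z\ge|\cdot|$ be an equivalent Hilbert norm, and put $B_z=\{p:\|p-z\|_z<1\}$. Let $q_z$ be a continuous real polynomial of degree at most 2, and put $Q_z(\xi)=\partial_\xi^2q_z$. Suppose that whenever $B_y\cap B_z\neq\emptyset$,*
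$$\|\xi\|_y\le2\|\xi\|_z,\qquad|Q_y(\xi)-Q_z(\xi)|\le\delta\|\xi\|_z^2,\qquad|q_y-q_z|\le\delta\ \text{ on }B_y\cap B_z .$$
*Then there is a function $\Psi$ on $\Omega=\bigcup B_z$ such that each $\psi_z=\Psi-q_z$ is $C^1$ on $\{\|p-z\|_z<1/2\}$, and on that set*
$$|D\psi_z(p)\xi|\le C\delta\|\xi\|_z,\qquad|(D\psi_z(p)-D\psi_z(p'))\xi|\le C\delta\|p-p'\|_z\|\xi\|_z .$$

**Proof.** We may assume $\delta=1$. An inequality $\partial_\xi^2w\ge\phi$ will mean that $w$ is continuous along each line with direction $\xi$, and that the inequality holds on that line in the sense of distributions.

Put $a_z(p)=\max(0,1-\|p-z\|_z^2)$ and $a=\sup_za_z$. Let $K\ge1$ be a large constant. Until $K$ is fixed at the end of Step 3, the constants $C$ do not depend on it. For $p\in\Omega$, define
$$u=\sup_z\,(q_z-a_z^{-1}),\qquad v=\inf_z\,(q_z+a_z^{-1}),\qquad M(p,\xi)=\sup_z\big(Q_z(\xi)-Ka_z(p)^{-3}\|\xi\|_z^2\big),$$
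where $z$ ranges over the indices with $p\in B_z$. The hypothesis gives $u\le v$.

*Step 1: local estimates.* Call $(p,z)$ a *good pair* if $p\in\Omega$ and $a_z(p)\ge a(p)/2$. Fix a good pair $(p_0,z_0)$. Drop the index $z_0$ from $q$, $Q$ and $\|\cdot\|$, and put
$$\alpha=a(p_0)\le 1,\qquad c=10^{-3},\qquad U=\{p:\|p-p_0\|<c\alpha\}.$$
Each $a_z$ is 2-Lipschitz for $\|\cdot\|_z$. So $a_{z_0}\ge\alpha/3$ on $U$, and $U\subset B_{z_0}$. Hence every $a_z$ is 4-Lipschitz on $U$ for $\|\cdot\|$, and $\alpha/2\le a\le2\alpha$ on $U$.

If $a_z(p_0)<\alpha/10$, then $a_z\le\alpha/9$ on $U$. On $U$, such an index is beaten by $z_0$ in all three extrema, so it can be discarded. The remaining indices satisfy $\alpha/11\le a_z\le2\alpha$ on $U$. For them, $|\partial_h^2(a_z^{-i})|\le C\alpha^{-i-2}\|h\|^2$ for $i=1,3$. Since suprema preserve convexity, the following hold on $U$:
$$|u-q|+|v-q|\le C/\alpha,\tag{2.1}$$
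$$\partial_\xi^2u\ge Q(\xi)-C\alpha^{-3}\|\xi\|^2,\qquad\partial_\xi^2v\le Q(\xi)+C\alpha^{-3}\|\xi\|^2,\tag{2.2}$$
$$\partial_h^2M(\cdot,\xi)\ge-CK\alpha^{-5}\|h\|^2\|\xi\|^2 .\tag{2.3}$$
Also $M(\cdot,\xi)\le Q(\xi)+(1-K\alpha^{-3}/32)\|\xi\|^2$ on $U$. So, once $K$ exceeds an absolute constant,
$$\partial_\xi^2u\ge M(\cdot,\xi)+\tfrac K{64}\alpha^{-3}\|\xi\|^2\quad\text{on }U.\tag{2.4}$$

*Step 2: the envelope.* Call $w$ a *subsolution* if $\partial_\xi^2w\ge M(\cdot,\xi)$ for every $\xi$. This is a local property. A supremum of subsolutions that is everywhere finite is a subsolution: on a segment, subtracting a second primitive of $M$ turns them all into convex functions.

Let $\Psi$ be the supremum of all subsolutions $w\le v$ on $\Omega$. By (2.4), $u$ is one of them. Thus $\Psi$ is a subsolution and $u\le\Psi\le v$.

*Step 3: an upper bound for second differences.* Fix $h\neq0$ and write $A\phi(p)=\frac12(\phi(p+h)+\phi(p-h))$. Let $N\ge0$ be the least number such that
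$$A\Psi(p)-\Psi(p)-\tfrac12Q_z(h)\le N\,a(p)^{-3}\|h\|_z^2\tag{2.5}$$
for all good pairs with $\|h\|_z<c\,a(p)$. By (2.1), the left side is at most $C/a(p)$. Hence $N\le C|h|^{-2}<\infty$.

Take such a pair $(p_0,z_0)$ and use the notation of Step 1. Put
$$\tau=\|h\|^2/\alpha^2,\qquad t=L(1+N/K)\tau,$$
where $L$ is a large absolute constant, independent of $K$. We claim that
$$A\Psi(p_0)-\Psi(p_0)-\tfrac12Q(h)\le Ct/\alpha .\tag{2.6}$$
For $t>1/2$ this follows from the bound just noted. So let $t\le1/2$. Then $\|h\|<c\alpha/4$ if $L$ is large.

Let $U'=\{\|p-p_0\|<c\alpha/2\}$. Every good pair $(p,z)$ with $p\in U'$ has $\|h\|_z<c\,a(p)$. So (2.5) gives
$$A\Psi-\Psi-\tfrac12Q(h)\le(32N+1)\tau/\alpha\quad\text{on }U'.\tag{2.7}$$
On $U'$, consider
$$\phi_1=A\Psi-\tfrac12Q(h)-C'\tau/\alpha,\qquad\phi_2=u-\tfrac K{256}\alpha^{-3}\|\cdot-p_0\|^2 .$$
By $\Psi\le v$ and (2.2), an absolute choice of $C'$ gives $\phi_1\le v$. Clearly $\phi_2\le v$. By (2.3) and (2.4),
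$$\partial_\xi^2\phi_1\ge AM(\cdot,\xi)\ge M(\cdot,\xi)-CK\tau\alpha^{-3}\|\xi\|^2,\qquad\partial_\xi^2\phi_2\ge M(\cdot,\xi)+\tfrac K{128}\alpha^{-3}\|\xi\|^2 .$$
Since $t\ge L\tau$, the function $w=(1-t)\phi_1+t\phi_2$ is a subsolution on $U'$ when $L$ is large. It satisfies $w\le v$.

At points of $U'$ with $\|p-p_0\|\ge c\alpha/4$, (2.7) and $u\le\Psi$ give
$$w-\Psi\le\frac{\tau}{\alpha}\Big(32N+1-\frac{c^2L(K+N)}{4096}\Big)\le0,$$
again for large $L$. So the function equal to $\max(w,\Psi)$ on $U'$ and to $\Psi$ elsewhere is a subsolution on $\Omega$ lying below $v$. By maximality, $w(p_0)\le\Psi(p_0)$. Therefore
$$(\phi_1-\Psi)(p_0)\le2t(\Psi-u)(p_0)\le Ct/\alpha,$$
which proves (2.6).

By the minimality of $N$, (2.6) gives $N\le CL(1+N/K)$. Now fix an absolute $K\ge2CL$ for which (2.4) holds. Since $N$ is finite, $N\le2CL$, for every $h$.

*Step 4: conclusion.* If $\|p-z\|_z<1/2$, then $(p,z)$ is good and $a_z(p)\ge3/4$. On this ball, $|\psi_z|\le C$ by (2.1), and $\partial_\xi^2\psi_z\ge-C\|\xi\|_z^2$ because $\Psi$ is a subsolution. By Step 3, $A\psi_z-\psi_z\le C\|h\|_z^2$ for all small $h$.

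Thus both functions $C\|\cdot-z\|_z^2\pm\psi_z$ are convex and bounded, and so they have subgradients everywhere. Their sum is a quadratic polynomial. It follows that $\psi_z$ is differentiable and
$$|\psi_z(p+\xi)-\psi_z(p)-D\psi_z(p)\xi|\le C\|\xi\|_z^2 .$$
Apply this along the three sides of the triangle $p,\ p',\ p'+\xi$, with $\|\xi\|_z=\|p-p'\|_z$ small. This gives the Lipschitz bound for $D\psi_z$ locally, hence on the whole ball. Taking $p=z$ and $\|\xi\|_z=1/4$ bounds $D\psi_z(z)$, hence $D\psi_z$ on the whole ball. ∎

## 3. An approximate projection

Let $E$ be $(\varepsilon,1)$-flat, with $\varepsilon\le\varepsilon_*$. Then
$$\|\pi_y-\pi_z\|\le160\varepsilon\qquad\text{for }y,z\in E\text{ with }|y-z|\le9/10 .\tag{3.1}$$
Indeed, if $\xi\in V_y$ is a unit vector, then $y+\xi/20$ lies within $2\varepsilon$ of a point of $E\cap B(z,1)$, hence within $3\varepsilon$ of $P_z$. Since $\operatorname{dist}(y,P_z)\le\varepsilon$, we get $\|\pi_z^\perp\pi_y\|\le80\varepsilon$. Now use symmetry and the identity $\pi_z-\pi_y=\pi_z\pi_y^\perp-\pi_z^\perp\pi_y$.

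**Proposition 3.1.** *Let $1000\varepsilon\le\theta\le1$, and put*
$$|\xi|_z^2=|\pi_z\xi|^2+\theta^{-2}|\pi_z^\perp\xi|^2,\qquad U_z=\{p:|p-z|_z<1/5\}.$$
*There is a map $G=\mathrm{id}-\nabla\Psi$ on $\bigcup_{z\in E}U_z$ such that, on each $U_z$,*
$$G(p)=z+\pi_z(p-z)+R_z(p),\qquad|R_z|\le C\varepsilon,$$
$$|R_z(p)-R_z(p')|\le C\varepsilon|p-p'|_z,\qquad|\pi_z(R_z(p)-R_z(p'))|\le C\varepsilon\theta|p-p'|_z .$$

**Proof.** We apply Lemma 2.1 with $Z=E$, $\|\cdot\|_z=\frac52|\cdot|_z$ and $q_z(p)=\frac12|\pi_z^\perp(p-z)|^2$.

Suppose $B_y$ meets $B_z$. Then $|y-z|<4/5$, so (3.1) gives $|\xi|_y\le2|\xi|_z$ and
$$|Q_y(\xi)-Q_z(\xi)|\le C\varepsilon|\xi|\,(|\pi_y^\perp\xi|+|\pi_z^\perp\xi|)\le C\varepsilon\theta|\xi|_z^2 .$$
On $B_y\cap B_z$, the vectors $\pi_y^\perp(p-y)$ and $\pi_z^\perp(p-z)$ have length at most $\theta$ and differ by at most $C\varepsilon$. Hence $|q_y-q_z|\le C\varepsilon\theta$ there.

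The lemma therefore applies with $\delta=C\varepsilon\theta$, and $R_z=-\nabla\psi_z$. The stated bounds follow because $\theta|\xi|_z\le|\xi|$ for all $\xi$, and $|\xi|_z=|\xi|$ for $\xi\in V_z$. ∎

## 4. Proof of Theorem 1(a)

Take $\theta=1$, so that $U_z=B(z,1/5)$. Let $\eta=C\varepsilon\ge160\varepsilon$ bound $|R_z|$ and $\operatorname{Lip}R_z$ for all $z$. Define
$$S_0=\{p:\operatorname{dist}(p,E)<3\eta\},\qquad S_{j+1}=G(S_j),\qquad\Sigma=\bigcap_j\overline{S_j}.$$
If $y\in E$ and $|p-y|<3\eta$, then $|G(p)-p|\le4\eta$ and $\operatorname{dist}(G(p),E)\le2\eta$. So the sets $S_j$ are well defined and decreasing. Flatness gives
$$|\pi_z^\perp(p-z)|\le4\eta\qquad\text{for }p\in S_0\cap B(z,4/5).\tag{4.1}$$
Put $s_j=2^{-j}/100$. We prove two claims by induction on $j$, each for all $z\in E$ at once.

**Claim 1.** *If $p,p'\in S_j\cap B(z,4/5)$, then $|\pi_z^\perp(p-p')|\le800\eta|p-p'|+s_j$.*

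If $j=0$ or $|p-p'|\ge1/100$, this follows from (4.1). Otherwise, write $p=G(\tilde p)$ and $p'=G(\tilde p')$ with $\tilde p,\tilde p'\in S_{j-1}$. Choose $y\in E$ with $|y-\tilde p|<3\eta$. Then $\tilde p,\tilde p'\in U_y$ and $|y-z|\le9/10$.

Put $\xi=\tilde p-\tilde p'$. We have $|p-p'-\pi_y\xi|\le\eta|\xi|$. By the induction hypothesis at $y$,
$$|\xi|\le|\pi_y\xi|+|\pi_y^\perp\xi|\le|p-p'|+801\eta|\xi|+s_{j-1}.$$
Using (3.1), we conclude that
$$|\pi_z^\perp(p-p')|\le2\eta|\xi|\le4\eta(|p-p'|+s_{j-1}).$$
This proves Claim 1.

**Claim 2.** *If $p\in S_j\cap B(z,4/5)$, then $S_{j+1}$ contains a set $\{p+x+f(x):x\in V_z,\ |x|\le s_j\}$, where $f$ takes values in $V_z^\perp$, $|f|\le s_j$ and $\operatorname{Lip}f\le1$.*

Let $x\in V_z$ with $|x|\le2s_j$. If $j=0$, choose $y\in E$ with $|y-p|<3\eta$. Then $y+\pi_yx\in S_0$, and
$$G(y+\pi_yx)=p+x+e(x),\qquad\operatorname{Lip}e\le2\eta,\quad|e|\le5\eta .$$
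If $j\ge1$, take $\tilde p$ and $y$ as in Claim 1, and let $\tilde f$ be given by the induction hypothesis for $(\tilde p,y)$. Then $\tilde p+\pi_yx+\tilde f(\pi_yx)\in S_j\cap U_y$, and
$$G\big(\tilde p+\pi_yx+\tilde f(\pi_yx)\big)=p+x+e(x),\qquad\operatorname{Lip}e\le3\eta,\quad|e|\le6\eta s_j .$$
In both cases, (G) with $s=2s_j$ proves Claim 2.

By Claim 1 and (4.1), $\Sigma\cap B(z,4/5)$ is the graph of a $C\varepsilon$-Lipschitz map, bounded by $C\varepsilon$, over a subset of $P_z$.

This subset contains every $p_0\in P_z\cap B(z,3/4)$. Indeed, $p_0\in S_0$. Claim 2 then gives points $p_j\in S_j$ with $p_{j+1}-p_j\in V_z^\perp$ and $|p_{j+1}-p_j|\le s_j$. Since $\sum s_j=1/50$, they stay in $B(z,4/5)$ and converge to a point of $\Sigma\cap B(z,4/5)$ above $p_0$.

Extending by (K), we get maps $f_z:V_z\to V_z^\perp$ with
$$\Sigma\cap B(z,\tfrac34)=\Gamma_z(f_z)\cap B(z,\tfrac34),\qquad\sup|f_z|+\operatorname{Lip}f_z\le C\varepsilon .\tag{4.2}$$
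Together with $\Sigma\subset\overline{S_0}$, this also gives $d_H(\Sigma,E)\le C\varepsilon$. ∎

## 5. Proof of Theorem 1(b)

We smooth each graph in (4.2) by a local rule that does not depend on coordinates. The smoothed graphs will then agree exactly on overlaps.

### 5.1. Gaussian tools

Let $\gamma$ be the standard Gaussian density on $\mathbb R^d$. The symbols $\mathbb E$ and $\|\cdot\|_q$ refer to $\gamma$, and HS denotes the Hilbert–Schmidt norm. We write $(a\otimes b)\xi=\langle b,\xi\rangle a$.

Let $2\le q<\infty$. For locally Lipschitz $\phi:\mathbb R^d\to\mathbb R$ and Lipschitz $u:\mathbb R^d\to\mathbb R^d$,
$$\|\phi-\mathbb E\phi\|_q\le C_q\|\nabla\phi\|_q,\tag{5.1}$$
$$\|\langle X,u\rangle-\operatorname{div}u\|_q\le C_q\big(\|u\|_q+\big\|\,\|Du\|_{\rm HS}\big\|_q\big).\tag{5.2}$$
These are the Gaussian Poincaré inequality [P, Theorem 2.2] and Meyer's inequality for the divergence [N, Proposition 1.5.4]. Their constants do not depend on $d$.

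Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,4]$ and to 0 on $[9,\infty)$. Define the probability density
$$\rho(X)=c_d\,\chi(|X|^2/d)\,\gamma(X).$$
Since $\mathbb E|X|^2=d$ and $\mathbb E|X|^4\le3d^2$, we have $1\le c_d\le4/3$ and $\int X\otimes X\,\rho=\kappa I$ with $\kappa\ge1/4$. As $\rho$ is radial, it is defined on every $d$-dimensional Euclidean space.

Suppose $Y$ is an $L$-Lipschitz map from $\mathbb R^d$ to a Hilbert space, with $\int Y\rho=0$. Then for every bounded linear map $M$ from that space to $\mathbb R^d$,
$$\|MY\|_q\le C_qL\|M\|_{\rm HS}.\tag{5.3}$$
To see this, let $\phi$ be scalar with $\int\phi\rho=0$. Then $|\mathbb E\phi|\le\frac43\|\phi-\mathbb E\phi\|_2$, so (5.1) gives $\|\phi\|_q\le C_q\operatorname{Lip}\phi$. Apply this to $\phi_i=\langle Y,M^*e_i\rangle$, and use $\|\sum\phi_i^2\|_{q/2}\le\sum\|\phi_i\|_q^2$.

### 5.2. Smoothing one graph

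Let $p\in H$ and let $V$ be a $d$-dimensional subspace. Call $(p,V)$ **$\sigma$-balanced** for a set $\Gamma$ if $\Gamma=\{p+x+h(x):x\in V\}$ for a Lipschitz map $h:V\to V^\perp$ with
$$\int_Vh(x)\,\rho(x/\sigma)\,dx=0,\qquad\int_Vh(x)\otimes x\,\rho(x/\sigma)\,dx=0 .$$

**Proposition 5.1.** *Let $H=\mathbb R^d\oplus N$ and $\sigma>0$. Let $f:\mathbb R^d\to N$ be $\eta$-Lipschitz, with $\eta$ below an absolute constant. For each $w\in\mathbb R^d$, there is exactly one pair $(b,T)$, with $b\in N$ and $T:\mathbb R^d\to N$ linear of norm at most $1/2$, such that $((w,b),\operatorname{graph}T)$ is $\sigma$-balanced for the graph of $f$. It satisfies $\|T\|\le C\eta$. The map $F(w)=b$ is $C^\infty$, and*
$$|F-f|\le12\eta\sigma\sqrt d,\qquad\|D^kF\|\le C_k\eta\,\sigma^{1-k}\quad(k\ge1).$$

**Proof.** By scaling, take $\sigma=1$.

*Step 1: a fixed point equation.* Consider parameters $\omega=(w,b,T)$ with operator norm $\|T\|<2/3$. Increments of $\omega$ are measured in the Hilbert norm $(|w|^2+|b|^2+\|T\|_{\rm HS}^2)^{1/2}$. Put
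$$p=(w,b),\qquad S=(I+T^*T)^{-1/2},\qquad J=(S,TS).$$
Then $J$ is an isometry from $\mathbb R^d$ onto $\operatorname{graph}T$. Define
$$\zeta(x)=x-w+T^*(f(x)-b),\qquad\Theta(x)=S\zeta(x)=J^*\big((x,f(x))-p\big).$$
The map $\Theta$ is a bi-Lipschitz bijection of $\mathbb R^d$, and its inverse is 2-Lipschitz. Let $\mu_\omega$ be the image of $\rho\,dX$ under $\Theta^{-1}$. It has density $\rho(\Theta)\det D\Theta$, and $\int\zeta\,d\mu_\omega=0$.

The graph of $f$ is a graph over $p+\operatorname{graph}T$, with height
$$h(J\Theta(x))=(x,f(x))-p-J\Theta(x).$$
The $N$-component of this vector is $f(x)-b-TS\Theta(x)$. The projection to $N$ is injective on $(\operatorname{graph}T)^\perp$. So the pair is balanced exactly when $(b,T)=\Phi(\omega)$, where
$$\Phi=(\mathcal B,\mathcal T),\qquad\mathcal B(\omega)=\int f\,d\mu_\omega,\qquad\mathcal T(\omega)=\kappa^{-1}\int f\otimes\zeta\,d\mu_\omega .$$
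For almost every $x$, the density of $\mu_\omega$ is smooth in $\omega$. Locally in $\omega$, its support and each of its $\omega$-derivatives are uniformly bounded. Hence $\Phi$ is $C^\infty$.

For unit vectors $\xi$ and $\nu$, put $\phi=\langle f\circ\Theta^{-1},\nu\rangle$. Then
$$\kappa\langle\mathcal T\xi,\nu\rangle=\int(\phi-\mathbb E\phi)\,\langle S^{-1}X,\xi\rangle\,\rho\,dX .$$
By (5.1), the operator norm satisfies
$$\|\mathcal T(\omega)\|\le C\eta .\tag{5.4}$$

*Step 2: derivatives of the measure.* Fix a parameter $\omega_0$ with $b_0=\mathcal B(\omega_0)$. Let $\omega_t=\omega_0+t\dot\omega$, with $|\dot\omega|\le1$. A superscript $(j)$ denotes $\partial_t^j$ at $t=0$.

Use $X=\Theta_0(x)$ as the variable, and put
$$g(X)=f(x)-b_0,\qquad Y(X)=(x,f(x))-p_0 .$$
These maps are $2\eta$-Lipschitz and 3-Lipschitz respectively. Both have $\rho$-mean zero, because $b_0=\mathcal B(\omega_0)$ and $x-w_0=S_0^{-1}X-T_0^*g$. We have
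$$\Theta_t=X+u_t(X),\qquad u_t=(J_t-J_0)^*Y-tJ_t^*\dot p .$$

Expand $S$ as a power series in $T^*T$ and differentiate termwise. Every term contains a factor $\dot T$ or $\dot T^*$, so $\|J^{(j)}\|_{\rm HS}\le C_j$ for $j\ge1$. By (5.3),
$$\|u^{(j)}\|_q\le C_{j,q},\qquad\|Du^{(j)}\|_{\rm HS}\le C_j\ \text{ a.e.}\tag{5.5}$$

In the variable $X$, the measure $\mu_{\omega_t}$ has density $\rho(X+u_t)\det(I+Du_t)=W_t\gamma$. Grouping terms as in Ramer's change of variables formula [Ra], we write
$$W_t=c_d\,\chi(|X+u_t|^2/d)\,e^{\ell_t},$$
$$\ell_t=-\big(\langle X,u_t\rangle-\operatorname{div}u_t\big)-\tfrac12|u_t|^2+\big(\log\det(I+Du_t)-\operatorname{tr}Du_t\big).$$
Here $u_0=0$ and $\ell_0=0$. We bound the $j$-th derivative at $t=0$ of each of the three terms of $\ell_t$.

- For the first term, (5.2) and (5.5) bound its $L^q$ norm by $C_{j,q}$.
- For the second, the same bound follows from (5.5) and Hölder's inequality.
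- For the third, the derivative is a fixed linear combination of traces of products of *at least two* matrices $Du^{(i)}$. By (5.5), it is bounded by $C_j$.

The $t$-derivatives of $|X+u_t|^2/d$ obey the same bounds, because $\|X\|_q\le C_q\sqrt d$. The chain rule and Hölder's inequality now give
$$\|W^{(j)}\|_2\le C_j\quad(j\ge1),\qquad 0\le W_0\le 4/3 .\tag{5.6}$$
Also $\mathbb EW^{(j)}=0$ for $j\ge1$, since $\mathbb EW_t=1$.

*Step 3: derivatives of $\Phi$.* We show that, with the HS norm on $\mathcal T$,
$$\|D^k\Phi(\omega_0)\|\le C_k\eta\qquad\text{for }k\ge1,\text{ whenever }b_0=\mathcal B(\omega_0).\tag{5.7}$$
By polarization, it suffices to bound derivatives along $\omega_t$.

For a unit vector $\nu\in N$, we have $\langle\mathcal B^{(k)},\nu\rangle=\mathbb E[\langle g,\nu\rangle W^{(k)}]$. This is at most $C_k\eta$ by (5.1) and (5.6).

Next let $M:\mathbb R^d\to N$ have $\|M\|_{\rm HS}=1$. Since $\zeta_t$ has $\mu_{\omega_t}$-mean zero,
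$$\kappa\langle\mathcal T(\omega_t),M\rangle_{\rm HS}=\mathbb E\big[\langle M^*g,\zeta_t\rangle W_t\big],\qquad\zeta_t=S_0^{-1}X+t(\dot T^*g-\dot w-T_t^*\dot b).$$
By (5.3), $\|M^*g\|_4\le C\eta$ and $\|\zeta^{(j)}\|_4\le C$ for $j\ge1$. So in Leibniz's formula, every term in which $\zeta_t$ is differentiated is at most $C_k\eta$.

The remaining term is $\mathbb E[(\phi-\mathbb E\phi)W^{(k)}]$, where $\phi=\langle M^*g,S_0^{-1}X\rangle$. We have
$$|\nabla\phi|\le2\eta|MS_0^{-1}X|+2|M^*g|,$$
so $\|\nabla\phi\|_2\le C\eta$. By (5.1) and (5.6), this term is also at most $C_k\eta$. This proves (5.7).

*Step 4: solving the equation.* Since
$$\Theta^{-1}(X)=(\mathrm{id}+T^*f)^{-1}(S^{-1}X+w+T^*b),$$
the map $b\mapsto\mathcal B(w,b,T)$ is $2\eta$-Lipschitz. It has a unique fixed point $\bar b(w,T)$. This is smooth by the implicit function theorem, and $\|D\bar b\|\le C\eta$ by (5.7).

By (5.4) and (5.7), the map $T\mapsto\mathcal T(w,\bar b(w,T),T)$ sends the closed convex set $\{\|T\|\le1/2\}$ into itself, and it is a contraction for the HS norm. This gives existence, uniqueness and $\|T\|\le C\eta$.

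By the implicit function theorem and uniqueness, the solution $y(w)=(b,T)$ of $y=\Phi(w,y)$ is smooth. Differentiate this equation $k$ times. Then $(I-D_y\Phi)D^ky$ is a sum of derivatives of $\Phi$ applied to $w$-directions and to derivatives of $y$ of order less than $k$. Since $\|D_y\Phi\|\le1/2$, induction and (5.7) give $\|D^ky\|\le C_k\eta$. No further smallness of $\eta$ is needed as $k$ grows.

Finally, at the solution, $\mu_\omega$ has barycenter $w$, and its support has diameter at most $12\sqrt d$. Hence $|b-f(w)|\le12\eta\sqrt d$. ∎

### 5.3. The smoothed graphs agree

Apply Proposition 5.1 to each $f_z$ in (4.2), with $\sigma=10^{-3}d^{-1/2}$. We obtain maps $F_z$ that satisfy all the bounds of Theorem 1. We claim that, for $y,z\in E$,
$$\Gamma_z(F_z)\cap B(z,\tfrac23)\cap B(y,\tfrac23)\subset\Gamma_y(F_y).\tag{5.8}$$

Let $p$ belong to the left side. Let $V$ be the subspace for which $(p,V)$ is $\sigma$-balanced for $\Gamma_z(f_z)$. The point $p$ is within $C\varepsilon$ of some point of $E$. Applying (3.1) twice through that point gives $\|\pi_y-\pi_z\|\le C\varepsilon$. Thus $V$ is the graph of a linear map of norm at most $C\varepsilon$ over both $V_z$ and $V_y$. In particular, $\Gamma_z(f_z)$ and $\Gamma_y(f_y)$ are both 1-Lipschitz graphs over $p+V$.

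The balance conditions involve only $x\in V$ with $|x|\le3\cdot10^{-3}$. The part of $\Gamma_z(f_z)$ above these points lies in $B(p,1/20)$. In that ball, $\Gamma_z(f_z)$ and $\Gamma_y(f_y)$ coincide, by (4.2). So $(p,V)$ is also $\sigma$-balanced for $\Gamma_y(f_y)$. Uniqueness in Proposition 5.1 gives (5.8).

Now put
$$\Sigma'=\bigcup_{z\in E}\Gamma_z(F_z)\cap B(z,\tfrac23).$$
By (5.8), $\Sigma'$ coincides with $\Gamma_z(F_z)$ in each $B(z,2/3)$. Flatness gives $d_H(\Sigma',E)\le C\varepsilon$. Every limit point of $\Sigma'$ therefore lies in one of these balls, so $\Sigma'$ is closed. It is the required surface. ∎

## 6. Proof of Theorem 3

We follow Reifenberg's iteration, using the maps of Proposition 3.1. Put $r_j=10^{-j}$, and let $P_{z,j}$ be the planes at scale $r_j$.

Replace $\varepsilon_j$ by $\max_{i\le j}2^{i-j}\varepsilon_i$. This keeps $\varepsilon_0$ and the bound $\varepsilon$, and it multiplies $\sum\varepsilon_j^2$ by at most $4/3$. So we may assume $\varepsilon_{j-1}\le2\varepsilon_j$. The argument for (3.1) then gives
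$$\|\pi_{z,j}-\pi_{z,j-1}\|\le C\varepsilon_j .\tag{6.1}$$

For a suitable absolute constant $A\ge 1$, we construct sets $\Sigma_j$ with the following property.

**$(H_j)$** *Every point of $\Sigma_j$ is within $A\varepsilon_jr_j$ of $E$. In each ball $B(z,r_j/10)$, $z\in E$, the set $\Sigma_j$ coincides with the graph over $P_{z,j}$ of an $A\varepsilon_j$-Lipschitz map bounded by $A\varepsilon_jr_j$.*

The set $\Sigma_0=\Sigma$ satisfies $(H_0)$ if $A$ is large.

*The inductive step.* Assume $(H_{j-1})$. Rescale so that $r_j=1$, and write $\beta=\varepsilon_j$ and $P_z=P_{z,j}$. For now, constants do not depend on $A$, and we assume $A\beta$ is small.

By (6.1), $\Sigma_{j-1}$ coincides in $B(z,1)$ with a graph $\Gamma_z(f)$, where $|f(0)|+\operatorname{Lip}f\le CA\beta$. Choose $\theta=C'A\beta\ge1000\beta$ so that this bound is at most $\theta/100$. Let $G$ be given by Proposition 3.1.

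For $|x|\le1/7$, the points $z+x+f(x)$ lie in $U_z$, and they depend on $x$ in a 2-Lipschitz way for the norm $|\cdot|_z$. Hence, for these $x$,
$$G(z+x+f(x))=z+x+e(x),\qquad\sup|e|+\operatorname{Lip}e\le C\beta,\qquad\operatorname{Lip}(\pi_ze)\le CA\beta^2 .\tag{6.2}$$
In particular, $G$ is defined on all of $\Sigma_{j-1}$. It moves each point of that set by at most $CA\beta$, to a point within $C\beta$ of $E$.

Put $\Sigma_j=G(\Sigma_{j-1})$. Every point of $\Sigma_j\cap B(z,1/10)$ has the form (6.2). So (G) and (K) give $(H_j)$, with a constant $C$ in place of $A$ that does not depend on $A$. Fix $A\ge C$, and then take $\varepsilon_*$ small. This closes the induction.

*Distortion and extension.* Any two points $p,p'\in\Sigma_{j-1}$ with $0<|p-p'|\le r_j/10$ lie in a common chart (6.2). So $G-\mathrm{id}$ is $C\varepsilon_j$-Lipschitz on such pairs. By Pythagoras' theorem, both $|p-p'|$ and $|G(p)-G(p')|$ agree with $|x-x'|$ up to a factor $1\pm C\varepsilon_j^2$. Thus
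$$\Big|\log\frac{|G(p)-G(p')|}{|p-p'|}\Big|\le C\varepsilon_j^2 .\tag{6.3}$$

Consider the map equal to $G-\mathrm{id}$ on $\Sigma_{j-1}$ and to 0 on $\{\operatorname{dist}(\cdot,E)\ge r_j\}$. It is bounded by $C\varepsilon_jr_j$. It is therefore $C\varepsilon_j$-Lipschitz on all pairs, not only close ones. Extend it by (K) to a map $e_j:H\to H$. Then $\mathrm{id}+e_j$ is a bi-Lipschitz bijection of $H$.

Put $g_0=\mathrm{id}$ and $g_j=(\mathrm{id}+e_j)\circ g_{j-1}$, so that $g_j(\Sigma)=\Sigma_j$. The maps $g_j$ converge uniformly to a map $g$, with
$$|g-g_j|\le C\varepsilon r_j .\tag{6.4}$$
Clearly $g=\mathrm{id}$ where $\operatorname{dist}(\cdot,E)\ge1/10$.

*The Hölder bounds.* Let $0<|p-p'|\le1$ and put $\delta_j=|g_j(p)-g_j(p')|$. Then $|\log(\delta_j/\delta_{j-1})|\le C\varepsilon\le\log2$. So there is a first $k\ge0$ with $\delta_k>r_k/100$, and it satisfies $2^{-k}\delta_0\le\delta_k\le r_k$. In particular, $k\le\log(1/\delta_0)$. By (6.4),
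$$\delta_k/2\le|g(p)-g(p')|\le2\delta_k .$$
Since $|\log(\delta_k/\delta_0)|\le C\varepsilon k$, we get the exponents $1\pm C\varepsilon$.

If $p,p'\in\Sigma$, then (6.3) applies at every step $j\le k$, because $\delta_{j-1}\le r_j/10$. Hence
$$|\log(\delta_k/\delta_0)|\le C\sum_{1\le j\le k}\varepsilon_j^2 .$$
This gives both the exponents $1\pm C\varepsilon^2$ and the bi-Lipschitz bound. For $|p-p'|>1$, the bi-Lipschitz bound follows from $|g-\mathrm{id}|\le C\varepsilon$.

*Surjectivity.* These estimates show that $g$ is injective with uniformly continuous inverse. So $g$ maps closed sets to closed sets. Its range is dense by (6.4), and hence $g(H)=H$. Since $d_H(\Sigma_j,E)\to0$, the closed set $g(\Sigma)$ is a dense subset of $E$. Thus $g(\Sigma)=E$. ∎

## 7. Proof of Theorem 2

In this section $\varepsilon\to0$, and the constants in $O(\cdot)$ may depend on the dimensions and on the other fixed constants.

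### (a) The lower bound

Put $\lambda=\sqrt m/(8C_0)$ and $s_i(x)=\sin(\lambda x_i)$. The map
$$f=\lambda^{-1}(s_1,\dots,s_m,0,\dots,0):\mathbb R^d\to\mathbb R^{n-d}$$
is 1-Lipschitz. So the graph $E$ of $\varepsilon f$ is $(\varepsilon,1)$-flat, with horizontal planes. Let $\Sigma$ be given by Theorem D.

The surface $\Sigma$ lies in a slab of height $O(\varepsilon)$ about $\mathbb R^d$. Hence the base plane of each $F_y$ makes an angle $O(\varepsilon)$ with $\mathbb R^d$. By the inverse function theorem, the graph of $F_y$ is also a graph over $\mathbb R^d$. For $k\ge2$, its $k$-th derivative in these coordinates is at most $\Lambda_k\varepsilon+O(\varepsilon^2)$.

Every $x\in\mathbb R^d$ is within $O(\varepsilon)$ of some $y\in\Sigma$. The ball $B(y,10^{-2})$ then contains the whole part of the slab above $B(x,10^{-3})$. Thus $\Sigma$ is the graph of a single map $\varepsilon g$ on $\mathbb R^d$, with
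$$|g-f|\le2C_0,\qquad\|D^kg\|\le\Lambda_k+O(\varepsilon).$$

Let $\mathcal M$ be a translation-invariant mean on the bounded continuous functions on $\mathbb R^d$, for example an ultrafilter limit of averages over large cubes. Then
$$\sum_{i\le m}\mathcal M(s_ig_i)\ge\frac m{2\lambda}-2C_0\sqrt m=\frac m{4\lambda}.$$
So $\mathcal M(s_ig_i)\ge1/(4\lambda)$ for some $i$. Let $\Delta$ be the forward difference with step $(\pi/\lambda)e_i$. Translation invariance gives $\mathcal M(s_i\Delta^kg_i)=(-2)^k\mathcal M(s_ig_i)$. Therefore
$$\frac{2^k}{4\lambda}\le\Big(\frac\pi\lambda\Big)^k\big(\Lambda_k+O(\varepsilon)\big).$$
Letting $\varepsilon\to0$ gives $\Lambda_k\ge\frac14(2/\pi)^k\lambda^{k-1}$. ∎

A qualitative obstruction to smoothing Lipschitz maps between infinite-dimensional spaces was found earlier by Tsar'kov [Ts].

### (b) The upper bound

If $m=d$, use Theorem 1. So let $m=n-d$. Here $O(\cdot)$ denotes a bound for a function and for each of its derivatives, with constants depending on $n$ and on the order.

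Take $\Psi$ from Proposition 3.1 with $\theta=1$. Convolve it with a radial mollifier supported in $B(0,1/100)$, and keep the same notation. On $B(z,0.19)$ we then have
$$\nabla\Psi(p)=\pi_z^\perp(p-z)+\nabla\psi_z(p),\qquad|\nabla\psi_z|+\|D^2\psi_z\|\le C\varepsilon,\qquad\nabla\psi_z=O(\varepsilon).$$

Let $\Pi(p)$ be the spectral projection of $D^2\Psi(p)$ for the eigenvalues above $1/2$, and let $N(p)$ be its range. Then $\Pi=\pi_z^\perp+O(\varepsilon)$. The polar part of $\Pi(p)|_{V_z^\perp}$ is an isometry onto $N(p)$ that differs from the inclusion by $O(\varepsilon)$.

Let $\rho$ be the kernel of §5.1 in dimension $m$. Put $\sigma=10^{-3}m^{-1/2}$ and $\rho_\sigma=\sigma^{-m}\rho(\cdot/\sigma)$. Define
$$\Xi(p)=\Pi(p)\int_{N(p)}\nabla\Psi(p+x)\rho_\sigma(x)\,dx,\qquad\Sigma=\{p:\operatorname{dist}(p,E)<\tfrac1{10},\ \Xi(p)=0\}.$$

Write $p=z+w+b$, with $w\in V_z$, $b\in V_z^\perp$ and $|w|,|b|\le1/10$. Since $\pi_z^\perp$ is injective on $N(p)$, the equation $\Xi=0$ is equivalent to $\pi_z^\perp\Xi=0$. Using the isometry above, this reads
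$$(I+O(\varepsilon))\,b+\varphi(w,b)+O(\varepsilon^2)=0,\qquad\varphi(w,b)=\pi_z^\perp\int_{V_z^\perp}\nabla\psi_z(p+x)\rho_\sigma(x)\,dx .$$
Here $\varphi=O(\varepsilon)$. By the contraction principle and the implicit function theorem, there is a unique solution $b=F(w)$, and $F=O(\varepsilon)$. Substituting back gives
$$F(w)=-\varphi(w,0)+O(\varepsilon^2).$$

We have $|\varphi|+\|D\varphi\|\le C\varepsilon$. For unit vectors $\xi\in V_z$ and $\nu\in V_z^\perp$, integration by parts gives
$$|\langle\partial_\xi^2\varphi,\nu\rangle|=\Big|\int_{V_z^\perp}\partial_\xi^2\psi_z(p+x)\,\partial_\nu\rho_\sigma(x)\,dx\Big|\le C\varepsilon/\sigma\le C\varepsilon\sqrt m,$$
because $|\partial_\nu\rho(X)|\le C|\langle X,\nu\rangle|\gamma(X)$. So, for $\varepsilon$ small in terms of $n$,
$$|F|+\|DF\|\le C\varepsilon,\qquad\|D^2F\|\le C\varepsilon\sqrt m .$$

It follows that $d_H(\Sigma,E)\le C\varepsilon$. Multiply $F$ by a fixed radial cutoff that equals 1 for $|w|\le1/20$ and is supported in $|w|<1/10$. This extends $F$ to $V_z$ with bounds of the same form. Every ball $B(y,10^{-2})$ with $y\in\Sigma$ lies in some $B(z,1/20)$, so $\Sigma$ satisfies the conclusion of Theorem D. ∎
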